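\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\set}[1]{\ensuremath{\left\{#1\right\}}}

\title{$2$-facial edge colorings of graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a \textit{$2$-facial edge coloring} of a plane graph, distinct edges get distinct colors whenever their distance along the boundary walk of a face is at most $2$. Lu\v{z}ar, Mockov\v{c}iakov\'{a}, Sot\'{a}k, \v{S}krekovski, and \v{S}ugerek showed by discharging that $7$ colors are always enough. We give a short proof of their theorem which needs no discharging and relies only on Hall's theorem and Euler's formula.
\end{abstract}

\section{Introduction}

A vertex coloring of a plane graph is \textit{$\ell$-facial} if no two vertices of the same color are within distance $\ell$ along the boundary walk of a face. The notion is due to Kr\'{a}\v{l}, Madaras, and \v{S}krekovski~\cite{KMS}, who conjectured that $3\ell+1$ colors always suffice and obtained the bound $8$ for $\ell=2$. For general $\ell$, Havet et al.~\cite{HKSS} proved the bound $\lfloor 7\ell/2\rfloor+6$.

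The edge version was introduced by Lu\v{z}ar et al.~\cite{LMSSS}. An edge coloring is \textit{$\ell$-facial} if no two edges of the same color are within distance $\ell$ along the boundary walk of a face, and the least number of colors in such a coloring is the \textit{$\ell$-facial chromatic index}.

\begin{conjecture}[Lu\v{z}ar et al.]
For $\ell\ge 1$, no plane graph has $\ell$-facial chromatic index greater than $3\ell+1$.
\end{conjecture}

The case $\ell=1$ follows from the Four Color Theorem, and the case $\ell=3$ was settled by Hor\v{n}\'{a}k, Lu\v{z}ar, and \v{S}torgel~\cite{HLS}. Our subject is the case $\ell=2$, the main result of~\cite{LMSSS}.

\begin{theorem}[Lu\v{z}ar et al.]
\label{thm:main}
The $2$-facial chromatic index of a plane graph, with loops and parallel edges allowed, is at most $7$.
\end{theorem}

The bound is attained by two vertices joined by three paths of lengths $2$, $2$, and $3$.

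The proof in~\cite{LMSSS}, which is the only one we know of, consists of ten structural lemmas, the list version of Brooks' theorem, and a discharging argument with four rules. There, $2$-vertices are only kept far apart, so that large faces can pay for them. We exclude $2$-vertices altogether. It then suffices to exclude two more configurations: a $4$-face with a $3$-vertex, and a $5$-face with four $3$-vertices. One application of Euler's formula finishes the proof. We carry this out in the dual graph, where nearly every reduction is a deletion of edges.

Several ingredients are borrowed. Permuting the colors on one side of a short cycle, and merging two edges to force a repeated color, are both used in~\cite{LMSSS}. Hall's theorem was applied to facial colorings in~\cite{HKSS} and~\cite{HLS}. Lemma~\ref{lem:four}, with its recoloring step, is the analogue for $\ell=2$ of the treatment of $5$-faces in~\cite{HLS}. The final count is a classical one, going back to Lebesgue~\cite{Leb}. The saving over~\cite{LMSSS} comes mainly from Lemmas~\ref{lem:simple} and~\ref{lem:five}.

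\subsection{Preliminaries}

Graphs are finite and may have loops and parallel edges. A \textit{$k$-vertex} is a vertex $v$ of degree $d(v)=k$, and a \textit{$k$-face} is a face of length $k$. For a set $X$, we write $X-a$ for $X\setminus\set{a}$.

In a plane graph, the ends of edges at a vertex $v$ are cyclically ordered. Two distinct edges \textit{conflict at $v$} if they have ends at distance at most $2$ in this order. They \textit{conflict} if they do so at some vertex. An edge coloring with colors from $\set{1,\dots,7}$, possibly a partial one, is \textit{good} if conflicting edges never have the same color. A color is \textit{available} for an edge if it appears on no edge in conflict with it. Two facts will be used throughout.
\begin{itemize}
\item An edge conflicts with at most four edges at each of its two ends.
\item Deleting edges destroys no conflict between the remaining edges. Hence a good coloring of a subgraph is a good partial coloring of the whole graph.
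\end{itemize}

In Theorem~\ref{thm:main} the components can be colored separately, so we may take the graph to be connected. The boundary walks of its faces are then exactly the cyclic orders at the vertices of its dual. It is therefore enough to prove that \textit{every plane graph has a good coloring}.

To color edges that pairwise conflict, we use the following theorem.

\begin{theorem}[Hall~\cite{Hall}]
\label{thm:hall}
Finite sets $M_1,\dots,M_n$ have distinct representatives if and only if, for every $k$, the union of any $k$ of them has at least $k$ elements.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

Suppose that some plane graph has no good coloring. Let $D$ be such a graph with the fewest edges and without isolated vertices. Clearly $D$ is connected. We show that $D$ is simple and that its vertices of small degree lie on few $3$-faces, and then that this contradicts Euler's formula.

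\subsection{Structure of the minimal counterexample}

\begin{lemma}
\label{lem:deg}
Every edge of $D$ conflicts with at least $7$ edges. In particular, $\delta(D)\ge 4$.
\end{lemma}

\begin{proof}
If $e$ conflicts with at most $6$ edges, then a good coloring of $D-e$ extends to $e$. An edge at a vertex of degree at most $3$ conflicts with at most $2+4$ edges.
\end{proof}

\begin{lemma}
\label{lem:cycle}
No cycle of length at most $2$ in $D$ has edges on both of its sides.
\end{lemma}

\begin{proof}
Let $C$ be such a cycle. Let $D_1$ consist of $C$ and everything inside it, and $D_2$ of $C$ and everything outside it. Both have good colorings. In each $D_i$, the two edge ends of $C$ at any vertex of $C$ are consecutive. So the edges of $C$ have distinct colors, and we may assume that the two colorings agree on $C$.

It remains to handle conflicts between an inside edge $p$ and an outside edge $q$. Such a conflict occurs at a vertex of $C$, with $p$ and $q$ immediately on either side of an edge end of $C$. Hence there are at most four such pairs $p,q$. Moreover, $p$ conflicts in $D_1$ with every edge of $C$, and so does $q$ in $D_2$. Thus neither has a color used on $C$.

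At least five colors are not used on $C$. Permute them uniformly at random in the coloring of $D_2$. Each pair $p,q$ gets equal colors with probability at most $\frac15$. Since $\frac45<1$, some permutation gives a good coloring of $D$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:simple}
$D$ is simple.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cycle}, the two ends of a loop are consecutive. A loop would thus conflict with at most four edges, so there is none. Again by Lemma~\ref{lem:cycle}, parallel edges are consecutive at both of their endvertices. As $\delta(D)\ge4$, no three edges are pairwise parallel.

Suppose that two edges $e$ and $f$ join $u$ and $v$, where $d(u)\le d(v)$. They conflict at both $u$ and $v$, so $e$ conflicts with at most $(d(u)-1)+3$ edges. Hence $d(u)\ge5$ by Lemma~\ref{lem:deg}.

\medskip
\textit{Case 1: $d(u)=d(v)=5$.\quad}
Since no three edges are parallel, there are edges $p=uu'$ and $q=vv'$ with $u,v,u',v'$ distinct. Delete all edges at $u$ and $v$ except $p$, $e$, and $q$, and replace the path $u'uvv'$ by a single edge. Take a good coloring of this smaller graph, and give the color of the new edge to both $p$ and $q$. As $p$ and $q$ have no common vertex, this is a good partial coloring of $D$.

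Apart from $e$ and $f$, four edges are noncolored. Each conflicts with at most $4+2$ edges other than $e$ and $f$, so we can color them one by one. Now $e$ and $f$ conflict only with each other and with six edges that carry at most five colors. So they can be colored too, a contradiction.

\medskip
\textit{Case 2: $d(v)\ge6$.\quad}
Let $e,f,h_1,\dots,h_m$ be the edges at $v$ in cyclic order, where $m\ge4$. Since parallel edges are consecutive, two of these edges conflict only if they conflict at $v$. In particular, $h_i$ and $h_j$ conflict only if $|i-j|\le2$.

Let $\varphi$ be a good coloring of $D-\set{h_3,\dots,h_{m-1}}$. In this graph $v$ has degree $5$, so $\varphi$ gives five distinct colors to $e,f,h_1,h_2,h_m$. Now uncolor all edges at $v$. Each $h_i$ has at least three available colors. Each of $e$ and $f$ has at least four, because they conflict with each other at $u$. Fix $4$-element sets $L(e)\ni\varphi(e)$ and $L(f)\ni\varphi(f)$ of colors available for $e$ and $f$, respectively.

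We may start with any available color on any one edge $h_j$, and then color $h_{j+1},\dots,h_m$ and $h_{j-1},\dots,h_1$ in this order, since at its turn each of them conflicts with at most two colored edges $h_i$. Among the $h_i$, the edge $e$ conflicts only with $h_1,h_m,h_{m-1}$, and $f$ only with $h_1,h_m,h_2$. So both keep at least one color of their lists. We choose the start so that they can get different colors.

Suppose that $L(e)=L(f)$. This set contains $\varphi(e)$ and $\varphi(f)$, so it misses $\varphi(h_j)$ for some $j\in\set{1,2,m}$. Start with $\varphi(h_j)$ on $h_j$. Then $f$ keeps two colors, and we color $e$ and then $f$.

Otherwise, take $c\in L(f)\setminus L(e)$ and start with a color other than $c$ on $h_2$. If $c$ gets used on $h_1$ or $h_m$, then $e$ keeps two colors, and we color $f$ and then $e$. If not, we give $c$ to $f$ and a remaining color of $L(e)$ to $e$. In each case we obtain a good coloring of $D$, a contradiction.
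\end{proof}

\begin{lemma}
\label{lem:four}
A $4$-vertex of $D$ lies on no $3$-face.
\end{lemma}

\begin{proof}
Let $e_i=vu_i$, $0\le i\le 3$, be the edges at a $4$-vertex $v$, and suppose that $e_0$, $e_1$, and $g=u_0u_1$ bound a face. Take a good coloring of $D-v$. Each $e_i$ has at least three available colors. By Theorem~\ref{thm:hall}, the coloring extends to $D$ unless all four edges have the same $3$-element set $S$ of available colors, so assume that they do. Then each $e_i$ conflicts at $u_i$ with four edges, which carry the four colors outside $S$, once each.

Since $g$ and $e_0$ are consecutive at $u_0$, all but at most one of the colored edges that conflict with $g$ at $u_0$ also conflict with $e_0$. So at most one of them has a color in $S$. The same holds at $u_1$, and hence we can recolor $g$ with a color from $S$. The former color of $g$ is now available for $e_0$, while all of $S$ is still available for $e_2$, which has no vertex in common with $g$. Theorem~\ref{thm:hall} now extends the coloring to $D$, a contradiction.
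\end{proof}

\begin{lemma}
\label{lem:five}
A $5$-vertex of $D$ lies on at most three $3$-faces.
\end{lemma}

\begin{proof}
Suppose not. Then the edges at some $5$-vertex $v$ can be labeled $e_i=vu_i$, $0\le i\le4$, so that $e_{i-1}$, $e_i$, and $g_i=u_{i-1}u_i$ bound a face for $1\le i\le4$. Take a good coloring of $D-v$ and uncolor $g_1,\dots,g_4$. As $D$ is simple, the conflicts among the nine noncolored edges are these: the $e_i$ conflict pairwise, each $g_i$ conflicts with $e_{i-1}$ and $e_i$, and $g_i$ conflicts with $g_{i+1}$ for $i\le3$. Counting the colored edges in conflict with each of them, we can fix lists $L$ of available colors of exactly the following sizes.
\[
\begin{array}{c|ccccc|cccc}
 & e_0 & e_1 & e_2 & e_3 & e_4 & g_1 & g_2 & g_3 & g_4\\ \hline
|L| & 4 & 5 & 5 & 5 & 4 & 2 & 3 & 3 & 2
\end{array}
\]

We first color $g_1$ with $a\in L(g_1)$ and $g_4$ with $b\in L(g_4)$ so that
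\begin{equation}
\label{eq:ab}
\begin{aligned}
\big|(L(e_0)-a)\cup(L(e_4)-b)\big|&\ge4,\\
\big|(L(g_2)-a)\cup(L(g_3)-b)\big|&\ge3.
\end{aligned}
\end{equation}
To see that this is possible, let $X$ and $Y$ be $n$-element sets with $|(X-a)\cup(Y-b)|<n$. Then $a\in X$, $b\in Y$, and $X-a=Y-b$. If $X=Y$, this forces $a=b$. If $X\ne Y$, it determines both $a$ and $b$. So each inequality in~\eqref{eq:ab} either fails only when $a=b$, or fails for at most one pair $(a,b)$. At most two of the four pairs in $L(g_1)\times L(g_4)$ have $a=b$, so at most three pairs are excluded in total.

Put $T=(L(e_0)-a)\cup(L(e_4)-b)$. If $|T|=4$, let $N=T$. Otherwise, let $N$ be any $4$-element subset of $L(e_1)-a$. Choose $z\in L(e_2)\setminus N$. The sets $L(g_2)\setminus\set{a,z}$ and $L(g_3)\setminus\set{b,z}$ are nonempty, and by~\eqref{eq:ab} their union has at least two elements. We color $g_2$ and $g_3$ from these sets with different colors.

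Let $M_i$ be the set of colors of $L(e_i)$ that are still available for $e_i$. Then $|M_i|\ge3$ for all $i$, $M_0\cup M_4=T$, and $z\in M_2$. We verify the condition of Theorem~\ref{thm:hall} for five and for four of these sets.

The union of all five contains $T\cup\set{z}$, which has at least five elements. Four sets that include $M_0$ and $M_4$ cover $T$. Any other four include $M_1$, $M_2$, and one of $M_0,M_4$. Their union contains $z\notin N$ and at least three colors of $N$, which come from $M_0$ or $M_4$ if $|T|=4$, and from $M_1$ otherwise. Hence $e_0,\dots,e_4$ can be colored, a contradiction.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$, $E$, and $F$ be the sets of vertices, edges, and faces of $D$, and let $t$ be the number of its $3$-faces. Every vertex $v$ has degree at least $4$ and lies on at most $3(d(v)-4)$ of the $3$-faces. This is Lemma~\ref{lem:four} for $d(v)=4$ and Lemma~\ref{lem:five} for $d(v)=5$, and for $d(v)\ge6$ it follows from $d(v)\le3(d(v)-4)$. Summing over the vertices and dividing by $3$, we get
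\[
t\le\sum_{v\in V}\big(d(v)-4\big)=2|E|-4|V|.
\]
As $D$ is simple and $\delta(D)\ge4$, every face has length at least $3$. Therefore
\[
4|F|\le2|E|+t\le4|E|-4|V|,
\]
that is, $|V|-|E|+|F|\le0$. This contradicts Euler's formula. So every plane graph has a good coloring, and the theorem follows by duality.
\end{proof}

\end{document}
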